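\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmax}{\lambda_{\max}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Extreme eigenvalues of non-Gaussian tensors]{Extreme eigenvalues and the number of local maxima of random tensors with non-Gaussian entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of a random symmetric tensor of order $p\ge3$ are the critical values of the spherical $p$-spin Hamiltonian. For Gaussian entries, one explicit function, the complexity, gives both the exponentially large number of extreme eigenvalues and the exponentially small probability that the largest one is unusually high. We extend both facts to independent sub-Gaussian entries. The typical number of stable local maxima has the Gaussian exponent for every such law, including random signs. For laws with bounded density, so has the number of all local maxima, and the number of all eigenvectors above any level between the threshold and the top of the spectrum. The upper tail of the largest eigenvalue always has the Gaussian rate near its typical value. For identically distributed entries, the upper tail of the spectral norm has the Gaussian rate at every level if and only if the law is sharp sub-Gaussian.
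\end{abstract}

\maketitle

\section{Introduction}

Random symmetric tensors are the standard model of a rugged landscape in high dimension. Their eigenvectors are the critical points of the spherical $p$-spin Hamiltonian, and their extreme eigenvalues are the energies of its metastable states. For Gaussian entries these states can be counted. Their number was predicted by Crisanti and Sommers \cite{CS}. Fyodorov \cite{F04} connected such counts with the mean modulus of a random determinant, Auffinger, Ben Arous and \v Cern\'y \cite{ABC} computed the mean number, and Subag \cite{Sub} showed that the mean is typical. The rigorous calculations all use the fact that the gradient and the Hessian at a point are jointly Gaussian, and that the law of the landscape is rotation invariant.

In this paper we ask whether the answers are universal. We consider
\begin{equation}\label{model}
H(v)=\sum_{\bi}x_\bi P_\bi(v),\qquad P_\bi(v)=\frac{c_\bi}{\sqrt N}\,v_{i_1}\cdots v_{i_p},\qquad v\in\R^N .
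\end{equation}
Here $p\ge3$ is fixed, $\bi$ runs over the tuples $1\le i_1\le\dots\le i_p\le N$, and $c_\bi^2$ is the number of distinct rearrangements of $\bi$. The entries $x_\bi$ are independent and real, and for a fixed $\kappa\ge1$ they satisfy
\begin{equation}\label{subg}
\E x_\bi=0,\qquad \E x_\bi^2=1,\qquad \E e^{tx_\bi}\le e^{\kappa t^2/2}\quad(t\in\R).
\end{equation}
Thus $\E H(v)H(v')=\langle v,v'\rangle^p/N$. The usual Hamiltonian with $N^p$ independent couplings takes this form after equal monomials are collected. Laws with $\kappa=1$, such as random signs and the uniform law, are called \emph{sharp sub-Gaussian}. We say that the entries have \emph{bounded densities} if they have densities bounded by a constant $D$ independent of $N$.

A unit vector $v$ is an eigenvector with eigenvalue $\lambda$ if $\nabla H(v)=p\lambda v$. Equivalently, $v$ is a critical point of $H$ on the unit sphere and $H(v)=\lambda$. Let $\cN(\lambda)$ be the number of eigenvectors with eigenvalue at least $\lambda$. The largest eigenvalue is $\lmax=\max_{|v|=1}H(v)$, and the spectral norm is $\|H\|=\max_{|v|=1}|H(v)|$.

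Put $\lambda_\infty=2\sqrt{(p-1)/p}$, let $\sigma$ be the semicircle law on $[-p\lambda_\infty,p\lambda_\infty]$, and define the complexity
\begin{equation}\label{Theta}
\Theta=W+\cL,\qquad W(\lambda)=\frac{1-\log p-\lambda^2}{2},\qquad \cL(\lambda)=\int\log|p\lambda-s|\,\sigma(ds).
\end{equation}
The derivative $\cL'(\lambda)$ equals $p\lambda/(2p-2)$ on $[0,\lambda_\infty]$, and is positive and decreasing afterwards. Hence
\begin{equation}\label{Lprime}
0\le\cL'(\lambda)\le\tfrac34\lambda\qquad(\lambda\ge0).
\end{equation}
So $\Theta$ is strictly decreasing on $[0,\infty)$. It has a single zero $\lambda_0$ there, and $\lambda_0>\lambda_\infty$. We will use the following two facts about \emph{Gaussian} entries, which are \cite[Theorem 2.8]{ABC} and \cite[Theorem 1]{Sub} after a change of sign:
\begin{equation}\label{gauss}
\frac1N\log\E\cN(\lambda)\to\Theta(\lambda)\quad(\lambda>0),\qquad
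\frac{\cN(\lambda)}{\E\cN(\lambda)}\to1\ \text{in probability}\quad(\lambda_\infty<\lambda<\lambda_0).
\end{equation}
In particular $\lmax\to\lambda_0$ in probability. For the upper tail of $\lmax$ in Gaussian models see \cite{LFL,HS}.

Much less is known for other entries. Sawhney and Sellke \cite{SS} proved that the free energy and the limit of $\lmax$ are universal, under much weaker moment assumptions than \eqref{subg}. This does not count critical points or give the rates of rare events. Determinants of non-invariant matrices are well understood on the exponential scale \cite{BBM}, but the applications to landscapes still start from Gaussian randomness. Large deviations with non-Gaussian entries have been studied for matrices: the largest eigenvalue of Wigner matrices in \cite{GH,AGH,CDG}, and the spectral radius of matrices with independent entries in \cite{Han}. The proofs for Wigner matrices rest on asymptotics of spherical integrals of quadratic forms, which are special to $p=2$. We know of no earlier determination of the complexity, or of the tail of $\lmax$, for non-Gaussian entries and $p\ge3$.

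Our scheme has a parallel in the work of Fyodorov, Khoruzhenko and Poplavskyi \cite{FKP} on rank-one non-Hermitian deformations of the GUE. They write the mean eigenvalue density as an explicit weight times an averaged characteristic polynomial of a smaller matrix. The large deviation form of this density then locates the extreme eigenvalues and describes the outlier. For tensors the corresponding factorisation is the Kac--Rice formula, as in \cite{F04,ABC}. We show that both of its factors can be controlled without exact solvability. The characteristic polynomial turns out to be universal at every point of the sphere. The weight is not, but its non-universal part comes from localised vectors, and for $p\ge3$ localisation has a cost.

Section \ref{s:heur} explains this cost informally. Section \ref{s:main} states the results and their limitations. Section \ref{s:dens} bounds the mean density of eigenvalues, and Sections \ref{s:pf1} and \ref{s:pf2} contain the proofs of the theorems. Three technical lemmas are proved in the appendices.

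\section{Localised eigenvectors and their cost: a heuristic outlook}\label{s:heur}

Only the definitions \eqref{md} and \eqref{Thetaa} from this section are used in the proofs.

The mean density of eigenvalues at $\lambda$ is an integral over $v$ of two factors. The first is the probability density of $\nabla H(v)$ at $p\lambda v$. The second is the conditional mean of $|\det(\nabla^2H(v)-p\lambda)|$. If $v$ is spread over all coordinates, the central limit theorem suggests that the first factor integrates to $e^{NW(\lambda)}$ and that the second is $e^{N\cL(\lambda)}$. This gives \eqref{Theta}.

Suppose instead that a fraction $\alpha$ of $|v|^2$ sits on $o(N)$ coordinates. Entries with at least two indices outside this set should still act as Gaussians. The remaining entries need not, and they carry a share $m(\alpha)$ of the variance of $H(v)$. This may raise the effective variance to $\kappa_\alpha/N$. On the other hand, such vectors occupy only a fraction $(1-\alpha)^{N/2}$ of the sphere. The density of the gradient can make up for at most a factor $(1-\alpha^{p-1})^{-N/2}$, because a share $1-\alpha^{p-1}$ of its variance is Gaussian. The net loss is $e^{-Nd(\alpha)}$. Here
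\begin{equation}\label{md}
\begin{gathered}
m(\alpha)=\alpha^p+p\alpha^{p-1}(1-\alpha),\qquad \kappa_\alpha=1+(\kappa-1)m(\alpha),\\
d(\alpha)=\tfrac12\log(1+\alpha+\dots+\alpha^{p-2}).
\end{gathered}
\end{equation}
One therefore expects these vectors to contribute at most $e^{N\Theta_\alpha(\lambda)}$, where
\begin{equation}\label{Thetaa}
\Theta_\alpha(\lambda)=\Theta(\lambda)+\frac{\lambda^2}{2}\Big(1-\frac1{\kappa_\alpha}\Big)-d(\alpha).
\end{equation}

If $\kappa=1$, localisation never pays. If $\kappa>1$, the gain is of order $\alpha^{p-1}$ and the loss is of order $\alpha$, so weak localisation does not pay either. Strong localisation can pay, but only in exponentially rare samples, since there are just $e^{o(N)}$ essentially different localised parts. So typical counts should always be universal, while mean counts and far tails need not be.

\section{Main results and discussion}\label{s:main}

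Let $\cM(\lambda)$ be the number of local maxima of $H$ on the sphere with value at least $\lambda$. Call a local maximum \emph{$\gamma$-stable} if its Riemannian Hessian is at most $-\gamma$, and let $\cM_\gamma(\lambda)$ count only these. Then $\cM_\gamma\le\cM\le\cN$. All three theorems assume \eqref{model}--\eqref{subg}.

Our first result concerns a typical sample.

\begin{theorem}\label{T1}
Let $\lambda_\infty<\lambda<\lambda_0$ and $0<\gamma<p(\lambda-\lambda_\infty)$. Then
\[
\frac1N\log\cM_\gamma(\lambda)\to\Theta(\lambda)\qquad\text{in probability.}
\]
If the entries have bounded densities, the same holds for $\cM(\lambda)$ and $\cN(\lambda)$. In that case the total number of local maxima satisfies
\[
\frac1N\log\cM(-\infty)\to\Theta(\lambda_\infty)=\frac12\log(p-1)-\frac{p-2}{p}\qquad\text{in probability.}
\]
\end{theorem}

\noindent{\bf Remark 1.} The first statement needs no symmetry or smoothness and no restriction on $\kappa$. For laws with atoms, such as random signs, it gives the Gaussian lower bound for $\cM$ and $\cN$. We do not prove the matching upper bound for such laws, which would require control of nearly degenerate critical points.

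\medskip
The second result describes the largest eigenvalue above its typical value.

\begin{theorem}\label{T2}
Let $\lambda\ge\lambda_0$.
\begin{enumerate}
\item[(a)] One always has $\liminf N^{-1}\log\PP(\lmax\ge\lambda)\ge\Theta(\lambda)$.
\item[(b)] There is $\lambda_*=\lambda_*(p,\kappa)>\lambda_0$ such that, if $\lambda\le\lambda_*$ or $(\kappa-1)\lambda^2\le3/5$, then
\[
\lim_{N\to\infty}\frac1N\log\PP(\lmax\ge\lambda)=\lim_{N\to\infty}\frac1N\log\PP(\|H\|\ge\lambda)=\Theta(\lambda).
\]
\item[(c)] Suppose that the entries with distinct indices share a law, independent of $N$, for which $\kappa$ is the least constant in \eqref{subg}. Then for all large $\lambda$ every limit point of $N^{-1}\log\PP(\|H\|\ge\lambda)$ lies between $-\lambda^2/2\kappa$ and $-\lambda^2/2\kappa+C_p\log\lambda$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark 2.} Since $\Theta(\lambda)=-\lambda^2/2+O(\log\lambda)$, parts (b) and (c) show that for identically distributed entries the tail of $\|H\|$ has the Gaussian rate at all levels if and only if the law is sharp sub-Gaussian. The corresponding picture for Wigner matrices is due to \cite{GH,AGH,CDG}. The lower bound in (c) comes from a vector supported on about $N^{1/p}$ coordinates. We do not determine the exact rate in the non-universal range.

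\medskip
The last result extends the first formula in \eqref{gauss}.

\begin{theorem}\label{T3}
Suppose that the entries have bounded densities, $\lambda>\lambda_\infty$ and $(\kappa-1)\lambda^2\le3/5$. Then
\[
\lim_{N\to\infty}\frac1N\log\E\cN(\lambda)=\lim_{N\to\infty}\frac1N\log\E\cM(\lambda)=\Theta(\lambda).
\]
\end{theorem}

\noindent{\bf Remark 3.} For the uniform law, Theorem \ref{T3} covers every $\lambda>\lambda_\infty$. Theorem \ref{T2}(c) shows that some restriction on $\kappa$ is needed. For $0<\lambda<\lambda_\infty$, where the count is dominated by saddles of extensive index, we obtain only the upper bounds of Proposition \ref{upper}.

\section{Mean density of eigenvalues at finite tensor dimensions}\label{s:dens}

Constants $c,C$ do not depend on $N$, and all estimates are for large $N$. We write w.h.p.\ for ``with probability tending to one'' and $\partial_\bi$ for the derivative in $x_\bi$.

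\subsection{Eigenvectors as zeros of a vector field}
By polarisation, the derivatives of $H$ of order at most three are bounded by $C_p\|H\|$ on the ball $|v|\le2$. Hence $\|H\|$ is at most twice the maximum of $|H|$ over a net of $C^N$ unit vectors. By \eqref{subg}, for every $L$ there is $K=K(p,\kappa,L)$ with
\begin{equation}\label{norm}
\PP(\|H\|>K)\le e^{-LN}.
\end{equation}

Fix $\lambda>0$ and put
\[
G(v)=\nabla H(v)-p\lambda v,\qquad \cS_\delta=\{v:\ 1-\delta<|v|<1+\delta\},\qquad 0<\delta<\tfrac12 .
\]
A vector $v\ne0$ is a zero of $G$ exactly when $v/|v|$ is an eigenvector with eigenvalue $\lambda|v|^{2-p}$. So the zeros in $\cS_\delta$ correspond bijectively to the eigenvectors with eigenvalue in a small open interval around $\lambda$. Euler's identity gives
\begin{equation}\label{euler}
\langle v,G(v)\rangle=p\big(H(v)-\lambda|v|^2\big),\qquad \nabla^2H(v)v=(p-1)\nabla H(v).
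\end{equation}

Suppose that the entries have densities. The map $x\mapsto\nabla H(v)$ is onto for $v\neq0$, so by Sard's theorem all critical points are almost surely nondegenerate. By B\'ezout's theorem there are then at most $2(p-1)^N$ of them. If $\phi_\omega$ are probability densities on $\R^N$ concentrating at $0$ as $\omega\to0$, a change of variables near each zero gives, for every open $U\subset\cS_\delta$,
\begin{equation}\label{KR}
\#\{v\in U:G(v)=0\}\le\liminf_{\omega\to0}\int_U\phi_\omega(G(v))\,|\det DG(v)|\,dv .
\end{equation}

For Gaussian entries the law of $H$ is rotation invariant. Taking $v$ along the first axis shows that the restriction of $\nabla^2H(v)$ to $v^\perp$ is independent of $\nabla H(v)$. For $|v|=1$ this restriction is a GOE matrix of size $N-1$ with off-diagonal variance $p(p-1)/N$, and its limiting spectral law is $\sigma$.

\subsection{Characteristic polynomials of the Hessian}
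We use a multiplicative form of Lindeberg's principle (compare \cite{CH,Ch}), proved in Appendix \ref{A}. Here $g$ is a family of independent standard Gaussians.

\begin{lemma}\label{mult}
If $|\partial_\bi^k\Psi|\le\theta_\bi^k$ everywhere for $k=1,2,3$, with constants $\theta_\bi\le1$, then
\[
\big|\log\E e^{\Psi(x)}-\log\E e^{\Psi(g)}\big|\le C_\kappa\sum_\bi\theta_\bi^3 .
\]
\end{lemma}

\begin{lemma}\label{semi}
Let $L,\eps>0$. With probability at least $1-e^{-LN}$, the spectral distribution of $\nabla^2H(v)$ is within L\'evy distance $\eps$ of $\sigma$ for all unit vectors $v$ simultaneously.
\end{lemma}

\begin{proof}
Fix a unit vector $v$, a non-real $z$ and a real $t$, and put $f=\log|\det(\nabla^2H(v)-z)|$. The matrices $A_\bi=\nabla^2P_\bi(v)$ have rank at most $p$ and norm at most $CN^{-1/2}$. Also $\sum_\bi\|A_\bi\|_{\rm HS}^2=\E\|\nabla^2H(v)\|_{\rm HS}^2\le CN$. Differentiating the determinant gives
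\[
|\partial_\bi^kf|\le p\,(k-1)!\,\big(\|A_\bi\|/|\operatorname{Im}z|\big)^k .
\]
So Lemma \ref{mult} applies to $\Psi=tf$, with $\sum\theta_\bi^3=O(\sqrt N)$.

For Gaussian entries, $f$ is a Lipschitz function of the entries with a constant independent of $N$, and $\E f/N\to\int\log|s-z|\,\sigma(ds)$. By Gaussian concentration and the comparison above, for general entries
\begin{equation}\label{charpol}
\frac1N\log\E\big|\det(\nabla^2H(v)-z)\big|^t\to t\int\log|s-z|\,\sigma(ds),
\end{equation}
uniformly in $v$. Since $t$ is arbitrary, Markov's inequality shows that a fixed deviation of $f/N$ from its limit has probability smaller than any given exponential in $N$.

On the event $\|H\|\le K$, the function $f/N$ is Lipschitz in $v$. A net of $C^N$ points therefore makes the estimate uniform over the sphere. On that event the spectra lie in a fixed interval. By compactness, a probability measure on this interval is $\eps$-close to $\sigma$ once its logarithmic potential is close enough to that of $\sigma$ at a suitable finite set of non-real points. Together with \eqref{norm} this proves the lemma.
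\end{proof}

We have $\log|s|\le\log|s+i\eta|$ for all real $s$, and $\log|s+i\eta|\le\log|s|+\eta^2/2\gamma^2$ for $|s|\ge\gamma$. Taking $\eta$ small, we obtain the following from Lemma \ref{semi} and \eqref{norm}. Given $\lambda,\gamma,\eps,L>0$, there is an event $\cG$ with $\PP(\cG^c)\le2e^{-LN}$ on which $\|H\|\le K$ and, for all sufficiently small $\delta$ and all $v\in\cS_\delta$,
\begin{equation}\label{det}
|\det DG(v)|\le e^{N(\cL(\lambda)+\eps)},\qquad
|\det DG(v)|\ge e^{N(\cL(\lambda)-\eps)}\ \text{ if }\ \|DG(v)^{-1}\|\le\gamma^{-1}.
\end{equation}

\subsection{Density of the gradient}
As in \cite{SS,CDG}, we separate the large coordinates of a vector from the small ones. For $|v|\le2$ let $S=\{j:|v_j|>N^{-1/3}\}$, so that $|S|\le4N^{2/3}$. Write $v=w+u$ with $w$ supported on $S$ and $u$ on $S^c$, and put $\alpha=|w|^2$ and $q=|u|^2$.

Let $\widetilde H$ be the part of \eqref{model} made of the terms with at least two indices outside $S$, counted with multiplicity. Let $\mathcal F_S$ be the $\sigma$-field generated by the other entries. Then
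\[
H(v)=H(w)+\langle h,u\rangle+\widetilde H(v),\qquad h=(\partial H(w)/\partial v_j)_{j\notin S},
\]
and $H(w)$ and $h$ are $\mathcal F_S$-measurable. The variance of $\widetilde H(v)$ is $V/N$, where
\[
V=(\alpha+q)^p-\alpha^p-p\alpha^{p-1}q,\qquad V'=\frac{\partial V}{\partial q}=p\big[(\alpha+q)^{p-1}-\alpha^{p-1}\big].
\]
The next lemma is proved in Appendix \ref{B}.

\begin{lemma}\label{density}
Suppose that the entries have bounded densities, and fix $q_0,\theta_0>0$. Uniformly in $|v|\le2$ with $q\ge q_0$ and in $0\le\theta\le\theta_0$,
\[
\E e^{N\theta\widetilde H(v)}=e^{N\theta^2V/2+o(N)} .
\]
Under the law tilted by $e^{N\theta\widetilde H(v)}$, the density of $\nabla\widetilde H(v)$ is at most $(N/2\pi V')^{N/2}e^{o(N)}$.
\end{lemma}

\subsection{The large deviation bound}
The function $m(\alpha)$ is the probability of at most one failure in $p$ trials with success probability $\alpha$, so it decreases with $p$. Comparing with $p=3$ gives
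\begin{equation}\label{elem}
m(\alpha)\le\min\big(3\alpha^2,\tfrac98\alpha\big),\qquad d(\alpha)\ge\tfrac12\alpha\log2\qquad(0\le\alpha\le1).
\end{equation}

\begin{proposition}\label{upper}
Suppose that the entries have bounded densities, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] $\limsup N^{-1}\log\E\cN(\lambda)\le\sup_{\lambda'\ge\lambda}\max_{0\le\alpha\le1}\Theta_\alpha(\lambda')$.
\item[(ii)] There are events $\cT$ with $\PP(\cT^c)\le e^{-c_*N}$, where $c_*>0$ depends only on $p$ and $\kappa$, such that $\limsup N^{-1}\log\E[\cN(\lambda)\one_\cT]\le\Theta(\lambda)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The event $\cT$.} Let $K_1$ be the constant in \eqref{norm} for $L=1$. By \eqref{elem} we can choose $\alpha_0\in(0,1)$ such that $K_1^2(\kappa-1)m(\alpha)\le2d(\alpha)$ for $\alpha\le\alpha_0$. Then choose $\eps_0>0$ with $(K_1+K_1^2)\eps_0\le d(\alpha_0)$. Let $\cT$ be the event that $\|H\|\le K_1$ and that
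\begin{equation}\label{typ}
|H(w)|\le\eps_0,\qquad |h|^2\le p|w|^{2p-2}+\eps_0
\end{equation}
for all sets $S$ with $|S|\le4N^{2/3}$ and all $w\in\R^S$ with $|w|\le2$.

For fixed $S$ and $w$, the coordinates of $h$ involve disjoint sets of entries. They are therefore independent, and they are sub-Gaussian with variance $p|w|^{2p-2}/N$. By \eqref{subg} and Bernstein's inequality, \eqref{typ} with $\eps_0/2$ in place of $\eps_0$ fails with probability at most $e^{-cN}$, where $c=c(p,\kappa)$. There are $e^{o(N)}$ sets $S$, and for each a net of $e^{o(N)}$ vectors $w$ suffices when $\|H\|\le K_1$. This gives the bound on $\PP(\cT^c)$.

\emph{Eigenvalues near $\lambda$.} Fix $\eps$ and a large $L$, and let $n_\delta$ be the number of zeros of $G$ in $\cS_\delta$. Let $\phi_\omega$ be the uniform density on the ball of radius $\omega$. By \eqref{KR}, \eqref{det} and Fatou's lemma, for any event $\mathcal A$,
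\begin{equation}\label{first}
\E[n_\delta\one_{\mathcal A}]\le e^{N(\cL(\lambda)+\eps)}\liminf_{\omega\to0}\int_{\cS_\delta}\E[\phi_\omega(G(v))\one_{\mathcal A}]\,dv+4(p-1)^Ne^{-LN}.
\end{equation}

Consider first the vectors with $q<q_0$. Rudelson and Vershynin \cite[Theorem 1.1]{RV} proved that a $k$-dimensional orthogonal projection of a vector with independent coordinates, whose densities are bounded by $D$, has density at most $(CD)^k$. The covariance of $\nabla H(v)$ is at least $c/N$, so $G(v)$ has density at most $(CD\sqrt N)^N$. The region $q<q_0$ has volume at most $(2\pi eq_0/N)^{N/2}e^{o(N)}$. We choose $q_0$ so small that it contributes at most $e^{-LN}$ to \eqref{first}. We then take $\delta$ small compared with $q_0$.

Now let $q\ge q_0$. By \eqref{euler}, $|H(v)-\lambda|v|^2|\le\omega$ whenever $\phi_\omega(G(v))\ne0$. We may therefore insert the factor $e^{N\theta(H(v)-\lambda|v|^2+\omega)}\ge1$. Lemma \ref{density} then gives
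\begin{multline}\label{point}
\E[\phi_\omega(G(v))\mid\mathcal F_S]\le\Big(\frac N{2\pi V'}\Big)^{N/2}\\
\times\exp\Big\{N\theta\big(H(w)+\langle h,u\rangle-\lambda|v|^2+\omega\big)+\frac{N\theta^2V}2+o(N)\Big\}.
\end{multline}
We integrate this bound first over the sphere $|u|^2=q$ in $\R^{S^c}$, which has area $(2\pi eq/N)^{N/2}e^{o(N)}$. The integrals over $q$ and $w$ and the sum over $S$ contribute a factor at most $e^{o(N)}$. Up to an error $\eps$ in the exponent we may put $q=1-\alpha$, so that $V=1-m(\alpha)$ and $V'=p(1-\alpha^{p-1})$. The area and the prefactor in \eqref{point} then combine into
\[
\exp\Big\{N\Big(\frac{1-\log p}{2}-d(\alpha)\Big)\Big\}.
\]
There are two ways to treat $H(w)+\langle h,u\rangle$.

First, we can average over the entries. By \eqref{subg},
\[
\E e^{N\theta(H(w)+\langle h,u\rangle)}\le e^{N\theta^2\kappa(\alpha^p+p\alpha^{p-1}q)/2}.
\]
With $\theta=\lambda/\kappa_\alpha$, the contribution to \eqref{first} has exponent at most $\Theta_\alpha(\lambda)+2\eps$.

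Second, if $\mathcal A=\cT$, we can bound $\one_\cT$ by the indicator of \eqref{typ} for the given $S$ and $w$. This indicator is $\mathcal F_S$-measurable and does not depend on $u$. The average of $e^{\langle y,u\rangle}$ over the sphere $|u|^2=q$ in $\R^n$ is at most $e^{q|y|^2/2n}$. With $\theta=\lambda$, the contribution has exponent at most
\[
\Theta(\lambda)-d(\alpha)+(\lambda+\lambda^2)\eps_0+2\eps .
\]

For $\lambda\le K_1$ we use the first bound when $\alpha\le\alpha_0$ and the second when $\alpha>\alpha_0$. By the choice of $\alpha_0$ and $\eps_0$, both are then at most $\Theta(\lambda)+2\eps$.

\emph{Conclusion.} Eigenvalues above $K$ contribute at most $2(p-1)^Ne^{-LN}$ in (i), and there are none above $K_1$ on $\cT$. Cover $[\lambda,K]$, respectively $[\lambda,K_1]$, by finitely many of the intervals just considered. Letting $\eps\to0$ and $L\to\infty$ proves (i) and, since $\Theta$ decreases, (ii).
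\end{proof}

For arbitrary entries we apply the proposition to $H^{(s)}=\sqrt{1-s^2}\,H+sH^{\rm G}$, where $0<s<1$ and $H^{\rm G}$ is an independent Gaussian Hamiltonian. Its entries have bounded densities and satisfy \eqref{subg} with the same $\kappa$. By \eqref{norm},
\begin{equation}\label{smooth}
\PP\big(\|H^{(s)}-H\|>2sK\big)\le2e^{-LN}.
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{s:pf1}

The main step is the following lower bound, which holds for all laws satisfying \eqref{subg}.

\begin{proposition}\label{lower}
Let $\lambda_\infty<\lambda<\lambda_0$, $0<\gamma<p(\lambda-\lambda_\infty)$ and $\eps>0$. Then w.h.p.\ $H$ has at least $e^{N(\Theta(\lambda)-6\eps)}$ $\gamma$-stable local maxima with values in $(\lambda-\eps,\lambda+\eps)$.
\end{proposition}

\begin{proof}
Put $E=p\lambda_\infty$ and $b=(p\lambda-E-\gamma)/5>0$. Let $\mu(v)$ be the largest eigenvalue of $\nabla^2H(v)$ restricted to $v^\perp$. For Gaussian entries, concentration of the largest GOE eigenvalue gives a constant $c_0=c_0(p,b)>0$ with
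\begin{equation}\label{edge}
\PP(\mu(v)>E+b)\le e^{-c_0N}\qquad(v\in\cS_\delta)
\end{equation}
for small $\delta$. We may assume that $\eps<c_0/10$. We take the event $\cG$ of \eqref{det} with $L=1$, then choose $\delta$ small, and finally choose $\omega>0$ small. We abbreviate $W(\lambda),\cL(\lambda),\Theta(\lambda)$ to $W,\cL,\Theta$.

\emph{Step 1: local geometry.} Put
\[
B(v)=\nabla^2H(v)-p(p-1)\lambda\,\frac{vv^T}{|v|^2},\qquad \psi(v)=\frac1\beta\log\Tr e^{\beta B(v)},\qquad\beta=\log^2N .
\]
By \eqref{euler}, $B(v)v=(p-1)G(v)$. This has two consequences. First,
\begin{equation}\label{psi}
\mu(v)\le\psi(v)\le\max(\mu(v),0)+C|G(v)|+1/\log N .
\end{equation}
Second, $DG(v)$ is within $C|G(v)|$ of the block diagonal matrix that equals $p(p-2)\lambda$ on $\R v$ and the restriction of $\nabla^2H(v)-p\lambda$ on $v^\perp$.

Call $v\in\cS_\delta$ \emph{good} if $|G(v)|\le\sqrt\omega$ and $\mu(v)\le E+3b$. At a good point $\|DG(v)^{-1}\|\le\gamma^{-1}$. On $\cG$ the map $DG$ is $CK$-Lipschitz, so the inverse function theorem gives the following.
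\begin{itemize}
\item $G$ is injective on the ball of radius $\rho=c\gamma/K$ around $v$.
\item For each $|y|\le\sqrt\omega$ there is $v'$ with $G(v')=y$ and $|v'-v|\le4\sqrt\omega/\gamma$. For small $\omega$ it satisfies $\mu(v')\le E+4b$.
\end{itemize}
We take $8\sqrt\omega/\gamma<\min(\rho,\delta)$. Then distinct good points with the same value of $G$ lead to distinct points $v'$.

\emph{Step 2: a smoothed density.} Let $\phi_\omega(y)=(N/2\pi\omega^2)^{N/2}e^{-N|y|^2/2\omega^2}$. Choose a smooth nondecreasing $f$ with $f(s)=s$ for $s\le1$ and $f$ constant for $s\ge2$. Choose a smooth $\chi$ with values in $[0,1]$, equal to $0$ below $E+2b$ and to $1$ above $E+3b$. Put $\tau=N^{3/4}$ and, for $t\in\{0,\tau\}$,
\begin{equation}\label{Z}
Z_t=\Big(\frac N{2\pi\omega^2}\Big)^{N/2}\int_{\mathcal D}\exp\Big\{-\frac N{2\omega^2}f(|G(v)|^2)-t\chi(\psi(v))\Big\}\,dv,
\end{equation}
where $\mathcal D=\{v\in\cS_\delta:\|v\|_\infty\le N^{-1/2}\log N\}$. The region $|G|>\sqrt\omega$ contributes at most $(C/\omega)^Ne^{-N/2\omega}$, which is less than $e^{N(W-c_0)}$ for small $\omega$. Elsewhere the integrand of $Z_0$, including the prefactor, is $\phi_\omega(G)$.

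The following comparison is proved in Appendix \ref{A}.

\begin{lemma}\label{add}
If the first three derivatives of $\zeta:\R\to\R$ are bounded by $A$, then $\E\zeta(\log Z_t)$ differs from its value for Gaussian entries by at most $A\sqrt N(\log N)^C$.
\end{lemma}

\emph{Step 3: Gaussian entries.} Here $G(v)$ is Gaussian with mean $-p\lambda v$ and covariance $N^{-1}\big(p|v|^{2p-2}I+p(p-1)|v|^{2p-4}vv^T\big)$. It is independent of $\mu(v)$. Computing the Gaussian density and using \eqref{edge}, we find that for small $\delta$ and all small $\omega$
\begin{equation}\label{bad}
\E\int_{\cS_\delta}\phi_\omega(G(v))\one_{\{\mu(v)>E+b\}}\,dv\le e^{N(W+\eps-c_0)} .
\end{equation}
By \eqref{KR} and \eqref{det}, the mean number of zeros in $\cS_\delta$ with $\mu>E+b$, on the event $\cG$, is at most $e^{N(\Theta+2\eps-c_0)}$. So \eqref{gauss} shows that w.h.p.\ $G$ has at least $e^{N(\Theta-\eps)}$ good zeros in $\cS_{\delta/2}$.

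By Step 1, each $y$ with $|y|\le\sqrt\omega$ then has at least that many preimages in $\cS_\delta$. The area formula and \eqref{det} give
\[
\int_{\cS_\delta}\phi_\omega(G)\one_{\{|G|\le\sqrt\omega\}}\,dv\ge\tfrac12e^{N(W-2\eps)} .
\]
By rotation invariance, the mean fraction of this integral that comes from outside $\mathcal D$ tends to zero. Hence $Z_0\ge e^{N(W-3\eps)}$ w.h.p.

By \eqref{psi}, $\chi(\psi(v))=0$ whenever $|G(v)|\le\sqrt\omega$ and $\mu(v)\le E+b$. So \eqref{bad} gives $Z_0-Z_\tau\le e^{N(W+2\eps-c_0)}$ w.h.p., and therefore $Z_\tau\ge Z_0/2$ w.h.p. Since $0\le\log Z_0-\log Z_\tau\le\tau$ always holds,
\begin{equation}\label{diff}
\E(\log Z_0-\log Z_\tau)=o(\tau).
\end{equation}

\emph{Step 4: general entries.} Lemma \ref{add} with $\zeta(s)=s$ shows that \eqref{diff} remains true. Lemma \ref{add} with $\zeta$ a smooth step function of $s/N$ transfers the lower bound on $Z_0$. Thus, using Markov's inequality in \eqref{diff}, w.h.p.
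\[
Z_0\ge e^{N(W-4\eps)},\qquad Z_\tau\ge e^{-\tau/2}Z_0 .
\]
The region $\psi\ge E+3b$ contributes at most $e^{-\tau}Z_0\le e^{-\tau/2}Z_\tau$ to $Z_\tau$. By Step 2 and \eqref{psi}, the integral of $\phi_\omega(G)$ over the good points is therefore at least $e^{N(W-5\eps)}$.

The lower bound in \eqref{det} and the area formula now give a value $y$ that $G$ takes at no fewer than $e^{N(\Theta-6\eps)}$ good points. By Step 1 there are as many zeros $v'\in\cS_{2\delta}$ with $\mu(v')\le E+4b$. The Riemannian Hessian at the eigenvector $v'/|v'|$ is at most
\[
|v'|^{2-p}\big(\mu(v')-p\lambda\big)\le-|v'|^{2-p}(\gamma+b).
\]
For small $\delta$ this is at most $-\gamma$, and the eigenvalue $\lambda|v'|^{2-p}$ is within $\eps$ of $\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
The lower bounds follow from Proposition \ref{lower}, applied at levels slightly above $\lambda$ or $\lambda_\infty$.

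For bounded densities, the upper bound on $\cN(\lambda)$ follows from Proposition \ref{upper}(ii) and Markov's inequality. At a local maximum with value $\lambda'$, all but at most one of the eigenvalues of $\nabla^2H$ are at most $p\lambda'$. By Lemma \ref{semi}, w.h.p.\ there is thus no local maximum below $\lambda_\infty-\eps$. Proposition \ref{upper}(ii) at that level bounds the total number.

It remains to bound $\cM_\gamma(\lambda)$ for arbitrary entries. Suppose that $\|H\|\le K$, and let $v$ be a $\gamma$-stable maximum. Along each unit speed geodesic from $v$, the second derivative of $H$ is at most $-\gamma/2$ up to distance $3\rho$, where $\rho=c\gamma/K$. Hence the balls of radius $\rho$ around different stable maxima are disjoint, and $H\le H(v)-\gamma\rho^2/4$ on the boundary of the ball around $v$. If $\|H^{(s)}-H\|\le2sK<\gamma\rho^2/8$, then $H^{(s)}$ has a local maximum in this ball with value at least $H(v)-2sK$. So $\cM_\gamma(\lambda)$ is at most the number of eigenvectors of $H^{(s)}$ with eigenvalue at least $\lambda-2sK$. Apply \eqref{smooth} and Proposition \ref{upper}(ii), and let $s\to0$.
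\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{s:pf2}

We first need the lower bound for Gaussian entries. It is known (see \cite{HS}), and we include a short proof.

\begin{lemma}\label{gtail}
For Gaussian entries and $\lambda>\lambda_0$, $\ \liminf N^{-1}\log\PP(\lmax\ge\lambda)\ge\Theta(\lambda)$.
\end{lemma}

\begin{proof}
As a convex function of the entries, $\lmax$ is almost everywhere differentiable. So the maximiser is almost surely unique, up to sign for even $p$. Let $H^\circ$ consist of the terms of $H$ of degree at most $p-2$ in $v_1$. Let $M$ be its Hessian at $e_1$ restricted to $e_1^\perp$, a GOE matrix. Let $\mathcal E_t$ be the event that $tv_1^p+H^\circ(v)\le t$ on the unit sphere. By the weighted Kac--Rice formula \cite[Theorem 6.4]{AW}, $\lmax$ has density
\[
e^{NW(t)+o(N)}\,\E\big[\det(pt-M)\one_{\mathcal E_t}\big].
\]
The events $\mathcal E_t$ increase with $t$, and $M\le pt$ on $\mathcal E_t$.

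As in \eqref{charpol}, $\E\det(pt-M)^2\le e^{2N\cL(t)+o(N)}$ locally uniformly in $t$. Since $\lmax\to\lambda_0$, the Cauchy--Schwarz inequality gives, for small $\delta>0$,
\[
1-o(1)\le e^{N\Theta(\lambda_0-\delta)+o(N)}\,\PP(\mathcal E_{\lambda_0+\delta})^{1/2}.
\]
Letting $\delta\to0$ shows that $\PP(\mathcal E_{t_1})=e^{-o(N)}$ for each $t_1>\lambda_0$.

Take $\lambda_0<t_1<\lambda\le t\le\lambda+\eps$. On $\mathcal E_{t_1}\subset\mathcal E_t$ we have $pt-M\ge p(\lambda-t_1)$. As in \eqref{det}, it follows that $\det(pt-M)\ge e^{N(\cL(t)-\eps)}$ on $\mathcal E_{t_1}$, apart from an exponentially small event. Integrate the density over $t$ and let $\eps\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
(a) Fix $\delta>0$ and a large $L$, and take $K$ from \eqref{norm}. Among the unit vectors with $\|v\|_\infty\le N^{-1/2}\log N$ choose a $c\delta/K$-net $\mathcal V$ of at most $C^N$ points. Put
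\[
F=\frac1{\beta N}\log\sum_{v\in\mathcal V}e^{\beta NH(v)},
\]
where the constant $\beta$ is so large that $\max_{\mathcal V}H\le F\le\max_{\mathcal V}H+\delta$. For Gaussian entries, the maximiser is uniformly distributed and independent of $\lmax$. Hence in that case
\[
\PP(F\ge\lambda+2\delta)\ge\tfrac12\PP(\lmax\ge\lambda+3\delta)-e^{-LN}.
\]

Let $\Psi=-LN\chi(F)$, where $\chi$ is smooth, takes values in $[0,1]$, equals $1$ below $\lambda+\delta$ and vanishes above $\lambda+2\delta$. Lemma \ref{mult} applies with $\theta_\bi=CN^{-(p-1)/2}\log^pN$, and $\sum\theta_\bi^3=o(N)$. For general entries we obtain
\[
\PP(\lmax\ge\lambda)+e^{-LN}\ge\E e^{\Psi(x)}\ge e^{-o(N)}\E e^{\Psi(g)}\ge e^{N\Theta(\lambda+3\delta)-o(N)},
\]
by Lemma \ref{gtail}, provided $L>-\Theta(\lambda+3\delta)$. Now let $\delta\to0$.

(b) By \eqref{smooth}, $\PP(\lmax\ge\lambda)$ exceeds the probability that $H^{(s)}$ has an eigenvalue at least $\lambda-2sK$ by no more than $2e^{-LN}$. Apply Proposition \ref{upper}(ii), and let $s\to0$ and then $L\to\infty$. This gives
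\[
\limsup N^{-1}\log\PP(\lmax\ge\lambda)\le\max\big(\Theta(\lambda),-c_*\big),
\]
so we define $\lambda_*$ by $\Theta(\lambda_*)=-c_*$.

Next suppose that $\lambda\ge\lambda_\infty$ and $(\kappa-1)\lambda^2\le3/5$. Since $\lambda_\infty^2\ge8/3$, we have $\kappa_\alpha\le\kappa\le4/3$. By \eqref{Lprime}, each $\Theta_\alpha$ is then nonincreasing. Together with \eqref{elem} this gives
\begin{equation}\label{range}
\sup_{\lambda'\ge\lambda}\Theta_\alpha(\lambda')=\Theta_\alpha(\lambda)\le\Theta(\lambda)+\frac\alpha2\Big(\frac35\cdot\frac98-\log2\Big)\le\Theta(\lambda).
\end{equation}
The upper bound follows from Proposition \ref{upper}(i) for $H^{(s)}$ at the level $\lambda-2sK$. The statement for $\|H\|$ follows because $-H$ also satisfies \eqref{subg}.

(c) We have $\Theta_\alpha(\lambda)\le\cL(\lambda)-\lambda^2/2\kappa$, and the right-hand side decreases for large $\lambda$. So the upper bound follows from Proposition \ref{upper}(i) in the same way.

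For the lower bound, let $\Lambda^*$ be the Cram\'er transform of the common law. Since $\kappa$ is the least constant in \eqref{subg}, Legendre duality gives $\inf_{y\ne0}\Lambda^*(y)/y^2=1/2\kappa$. Fix $y\neq0$ with $\Lambda^*(y)<\infty$, and fix $\lambda'>\lambda$. Let $v$ have $k$ coordinates equal to $k^{-1/2}$ and the others zero, where $n=\binom kp\sim N(\lambda'/y)^2$. Then
\[
H(v)=(1+o(1))\sqrt{n/N}\;\bar x+R,
\]
where $\bar x$ is the average of $n$ entries with distinct indices and $R$ is independent of $\bar x$ with variance $o(1)$. By Cram\'er's theorem, $\bar x$ lies in any fixed neighbourhood of $y$ with probability at least $e^{-n\Lambda^*(y)-o(N)}$. Hence
\[
\liminf N^{-1}\log\PP(\|H\|\ge\lambda)\ge-\lambda'^2\Lambda^*(y)/y^2 .
\]
Optimise over $y$ and let $\lambda'\downarrow\lambda$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
The upper bound is Proposition \ref{upper}(i) combined with \eqref{range}. For $\lambda<\lambda_0$ the lower bound follows from Theorem \ref{T1}. For $\lambda\ge\lambda_0$ it follows from Theorem \ref{T2}(a), since $\E\cM(\lambda)\ge\PP(\lmax\ge\lambda)$.
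\end{proof}

\appendix

\section{Proof of Lemmas \ref{mult} and \ref{add}}\label{A}

\begin{proof}[\bf Proof of Lemma \ref{mult}]
Fix all entries except the one with index $\bi$, and let $u(t)$ be $e^\Psi$ as a function of that entry. Then
\[
u(0)e^{-|t|}\le u(t)\le u(0)e^{|t|},\qquad |u'''(t)|\le5\theta_\bi^3u(t).
\]
The first two moments of $x_\bi$ and $g_\bi$ agree, so Taylor's formula and \eqref{subg} give $|\E u(x_\bi)-\E u(g_\bi)|\le C\theta_\bi^3u(0)$. Both expectations are at least $u(0)/e$. Their ratio, in either order, is therefore at most $1+C\theta_\bi^3$. Replace the entries one at a time and multiply.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{add}]
We write $\lesssim$ for inequality up to a factor $(\log N)^C$. Put $a=N^{-(p-1)/2}$, so that $a\le1/N$ and $a^2N^{p-1}=1$. Let $\Phi=\Phi_1+\Phi_2$ be the exponent in \eqref{Z}, where $\Phi_1$ is the term containing $f$. We first bound its derivatives, for $v\in\mathcal D$ and arbitrary real values of the entries.

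The vector $\partial_\bi G=\nabla P_\bi$ is supported on the indices of $\bi$ and has coordinates $\lesssim aN^{-1/2}$. The derivatives of $f$ vanish on $[2,\infty)$. Hence
\[
|\partial_\bi\Phi_1|\lesssim\sqrt N\,a\max_{j\in\bi}|G_j|\,\one_{\{|G|^2\le2\}},\qquad|\partial_\bi^2\Phi_1|\lesssim a^2,\qquad|\partial_\bi^3\Phi_1|\lesssim a^3 .
\]

Put $R=e^{\beta B}/\Tr e^{\beta B}$ and $r_\bi=\max_{j\in\bi}R_{jj}$. The matrix $A_\bi=\partial_\bi B=\nabla^2P_\bi$ is supported on the indices of $\bi$ and has entries $\lesssim a$. By the Cauchy--Schwarz and Jensen inequalities, $|(R^s)_{jk}|\le r_\bi^s$ for $j,k\in\bi$ and $0\le s\le1$. By Duhamel's formula, $\partial_\bi^k\Tr e^{\beta B}/\Tr e^{\beta B}$ is $\beta^k$ times an average of $\Tr(R^{s_1}A_\bi\cdots R^{s_k}A_\bi)$ over $s_1+\dots+s_k=1$. It follows that
\[
|\partial_\bi^k\Phi_2|\lesssim\tau a^kr_\bi\quad(k=1,2,3).
\]
The same formula gives $|\partial_\bi R_{jj}|\lesssim ar_\bi$ for $j\in\bi$. Since $\partial_\bi\psi=\Tr RA_\bi$, we also have the sharper bound
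\[
|\partial_\bi\Phi_2|\lesssim\tau a\sum_{k<l}(R_{i_ki_k}R_{i_li_l})^{1/2}.
\]

Now change the entry $\bi$ by at most $\log N$. By Gronwall's inequality, $r_\bi$ changes by at most a factor $2$. So does the probability measure $\nu$ on $\mathcal D$ proportional to $e^\Phi\,dv$, because $|\partial_\bi\Phi|\lesssim N^{-1/4}$. Let $D_\bi(v)$ be the supremum, over such changes, of
\[
|\partial_\bi\Phi|^3+|\partial_\bi^2\Phi|^{3/2}+|\partial_\bi^3\Phi| .
\]
Bounding the change of $\partial_\bi\Phi$ by means of the second derivative, we get
\[
D_\bi\lesssim|\partial_\bi\Phi|^3+a^3+(\tau a^2r_\bi)^{3/2}+\tau a^3r_\bi .
\]
We sum over $\bi$, using $\Tr R=1$, $\sum_\bi r_\bi\le pN^{p-1}$ and $\sum_j|G_j|^3\le|G|^3$. The result is
\begin{equation}\label{sumrule}
\sum_\bi D_\bi\lesssim N^{3/2}a+\frac{\tau^3a}{N}+Na+\tau^{3/2}a+\tau a\lesssim\sqrt N .
\end{equation}

Let $U=\zeta(\log Z_t)$. Differentiation and H\"older's inequality give $|\partial_\bi^3U|\le CA\int D_\bi\,d\nu$, uniformly over the changes above. They also give the crude bound $|\partial_\bi^3U|\le CA$ everywhere.

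Interpolate by $z_s=\sqrt s\,x+\sqrt{1-s}\,g$ and differentiate $\E U(z_s)$ in $s$. We integrate by parts in $g_\bi$ and use Taylor's formula in $x_\bi$. The second order terms cancel, which leaves
\[
|\E U(x)-\E U(g)|\le C\sup_s\sum_\bi\E\Big[(|x_\bi|+|x_\bi|^3)\sup_{|y|\le|x_\bi|}|\partial_\bi^3U(z_s+ye_\bi)|\Big],
\]
where $e_\bi$ is the coordinate vector of the entry $\bi$. By \eqref{subg} and the crude bound, the events $|x_\bi|>\log N$ contribute $o(A)$. The rest is $\lesssim A\sqrt N$ by \eqref{sumrule}.
\end{proof}

\section{Proof of Lemma \ref{density}}\label{B}

All sums and products below run over the terms of $\widetilde H$. The tilted law is a product law, in which $x_\bi$ is tilted by $t_\bi=N\theta P_\bi(v)$. Each $P_\bi(v)$ contains two factors of size at most $N^{-1/3}$, so $|t_\bi|\le CN^{-1/6}$. Hence $\log\E e^{t_\bi x_\bi}=(1+o(1))t_\bi^2/2$, which gives the first claim.

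Let $\Sigma=\sum\nabla P_\bi\nabla P_\bi^T$. Let $H_k$ collect the terms with exactly $k$ indices outside $S$. These parts are uncorrelated, with covariances $N^{-1}\binom pk\langle w,w'\rangle^{p-k}\langle u,u'\rangle^k$, and both $H_{p-1}$ and $H_p$ belong to $\widetilde H$ because $p\ge3$. Take a direction $y=y'+y''$, with $y'$ supported on $S$ and $y''$ on $S^c$. The derivative of $H_p$ along $y$ has variance at least $pq^{p-1}|y''|^2/N$. The derivative of $H_{p-1}$ has standard deviation at least $(\sqrt{pq^{p-1}}\,|y'|-C|y''|)/\sqrt N$. Therefore $N\Sigma\ge c(q_0)$. Moreover, $N\Sigma$ acts as the scalar $V'$ on the vectors of $\R^{S^c}$ orthogonal to $u$. Thus
\begin{equation}\label{detSigma}
\det\Sigma\ge(V'/N)^Ne^{-o(N)} .
\end{equation}

Put $y_\bi=\Sigma^{-1/2}\nabla P_\bi$ and $\ell_\bi=|y_\bi|^2$, discarding zero vectors. Then $\sum y_\bi y_\bi^T=I$ and $\sum\ell_\bi=N$. Each coordinate of $\nabla P_\bi$ retains a small factor, so $\ell_\bi\le CN^{-2/3}$. Ball's form of the Brascamp--Lieb inequality \cite{Ball} states that, for such vectors and any nonnegative functions $f_\bi$,
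\[
\int_{\R^N}\prod f_\bi(\langle y_\bi,\xi\rangle)\,d\xi\le\prod\Big(\int_\R f_\bi(\sqrt{\ell_\bi}\,s)^{1/\ell_\bi}\,ds\Big)^{\ell_\bi}.
\]
Following \cite{RV}, we apply it to the moduli $f_\bi$ of the characteristic functions of the tilted entries.

The tilted entries have variance $1+o(1)$ and bounded third moments. The squared $L^2$ norms of their densities are at most $De^{2\kappa t_\bi^2}$. So for each $\eps>0$ there are $s_0,c_1>0$ such that
\[
f_\bi(s)\le e^{-(1-\eps)s^2/2}\quad(|s|\le s_0),\qquad f_\bi(s)\le1-c_1\quad(|s|\ge s_0),\qquad\int f_\bi^2\le C .
\]
For the middle bound, write $1-f_\bi(s)^2=\E(1-\cos sY)$, where $Y$ is the difference of two independent copies of the tilted entry. This variable has bounded density and bounded variance. So $sY$ stays a fixed distance away from $2\pi\mathbb Z$ with probability at least $1/2$, uniformly in $|s|\ge s_0$.

The three bounds give
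\[
\int f_\bi(\sqrt{\ell_\bi}\,s)^{1/\ell_\bi}\,ds\le\sqrt{\frac{2\pi}{1-\eps}}+C\ell_\bi^{-1/2}(1-c_1)^{1/\ell_\bi-2}.
\]
The last term tends to zero uniformly, and $\eps$ is arbitrary. By Fourier inversion, the density of $\sum x_\bi y_\bi$ is at most $(2\pi)^{-N/2}e^{o(N)}$. Since $\nabla\widetilde H(v)=\Sigma^{1/2}\sum x_\bi y_\bi$, the lemma follows from \eqref{detSigma}. \qed

\end{document}
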